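\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Polynomial growth, self-maps and mod $p$ cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson, Greenlees and Shamir proved that a normalizable space whose mod $p$
loop space homology grows polynomially is a complete intersection in a module
theoretic sense: starting from its cochains, one reaches a small bimodule by
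taking cones of self-maps. We give a short proof. The self-maps come from an
induction on length in the derived category, and the necessary structure of
the loop space homology is proved directly. No use is made of Gorenstein
duality, completion of modules, a Hochschild spectral sequence, or the theory
of depth and elliptic Hopf algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The context.}
By a theorem of Gulliksen \cite{Gulliksen}, polynomial growth of
$\Ext_R^*(k,k)$ forces a Noetherian local ring $R$ to be a complete
intersection, and so forces periodic behaviour on its modules. When $R$ is the
ring spectrum $C^*(X)$ of mod $p$ cochains on a space, the Ext algebra is
$H_*(\Omega X)$. Benson, Greenlees and Shamir \cite{BGS} formulated a growth
condition (gci) and periodicity conditions (eci, hhci) in this setting. We
recall the definitions in Section~\ref{sec:modules}. Their main result is that
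gci implies eci. Together with its converse and its refinement for finite
spaces, it reads as follows.

\begin{thm}[{\cite[Theorems 12.1, 11.3 and 8.4]{BGS}}]
\label{thm:main}
\textup{(i)} A normalizable space is gci if and only if it is eci.

\textup{(ii)} A finite space is gci if and only if it is hhci.
\end{thm}

As in \cite{BGS}, Part (i) takes as given that $p$-compact groups have faithful
unitary representations. This serves only to choose the normalization
(Remark~\ref{rem:LRC}).

\subsection{The aim.}
Our purpose is to give a direct proof of Theorem~\ref{thm:main}. The first
simplification is to forget about bimodules and normalizations, and to prove a
statement about arbitrary modules.

\begin{thm}
\label{thm:modules}
Let $Y$ be a gci space and $M$ a non-zero $C^*(Y)$-module whose cohomology is
finitely generated over $H^*(Y)$. Then a non-zero small module can be obtained
from $M$ by taking, finitely many times, the cone of a self-map of non-zero
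degree.
\end{thm}

The eci condition is the case $Y=X\times_BX$, $M=C^*(X)$.

The idea is as follows. A Koszul construction makes $H^*(M)$ finite
dimensional, so that $M$ is assembled from finitely many copies of $k=\Fp$. A
central element $z$ of $H_*(\Omega Y)$ is a self-map of $k$. We carry it over
to $M$ one copy of $k$ at a time, taking a $p$th power at each step. Passing
to the cone makes $z$ act nilpotently on $\Ext^*(M,k)$. There are enough
central elements to make $\Ext^*(M,k)$ finite dimensional in this way, and then
$M$ is small. To find them we use the fact that polynomial growth leaves long
gaps between the degrees of primitive elements.

\subsection{Relation to earlier work.}
The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one, in which the hard implication occupies Sections 9 to 12 of \cite{BGS}.
It shows that normalizable gci spaces are Gorenstein, uses completion to obtain
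a criterion for smallness, and compares several shearing maps out of Hochschild
cohomology. It also imports two substantial pieces of theory. The first is the
work of F\'elix, Halperin and Thomas on elliptic Hopf algebras
\cite{FHTgrowth,FHTelliptic}, which applies to spaces through the depth theorem
of \cite{FHLT}. The second is Shamir's multiplicative spectral sequence for
Hochschild cohomology \cite{Shamir}. None of this is used here.

Several ingredients of our argument have predecessors. The conclusion of
Proposition~\ref{prop:hopf} belongs to F\'elix, Halperin and Thomas; we prove
it so as not to hide any of the work. The count of monomials with which that
proof starts is standard, and the rest is modelled on the fact that a finitely
generated group with finite conjugacy classes has centre of finite index
\cite{Neumann}. Theorem~\ref{thm:centre} is \cite[Lemma 9.10]{BGS} without the
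Gorenstein hypothesis, which is still present in the recent account
\cite[Lemma 10.2]{Greenlees}. In place of depth we use coherence, in a way
familiar from the Steenrod algebra \cite{Cohen}.

The use of $p$th powers to extend self-maps over cofibre sequences is taken
from the treatment of $v_n$ self-maps by Hopkins and Smith
\cite[Section 3]{HS}. Such powers also occur in \cite{Shamir} and \cite{JM},
where they serve to kill differentials. Finally, Theorem~\ref{thm:modules} is
an analogue of the result of Dwyer, Greenlees and Iyengar \cite{DGI2} that
homologically finite complexes over a complete intersection are virtually
small.

\subsection{Organization.}
Section~\ref{sec:modules} contains the definitions and some elementary facts
about modules. Central elements are found for Hopf algebras in
Section~\ref{sec:hopf} and for loop spaces in Section~\ref{sec:loops}. In
Section~\ref{sec:selfmaps} we turn them into self-maps and prove
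Theorem~\ref{thm:modules}, and in Section~\ref{sec:eci} we deduce
Theorem~\ref{thm:main}. We close with two examples.

\subsection{Conventions.}
Coefficients are in $k=\Fp$. Following \cite{BGS}, spaces called $X$, $Y$ or
$B$ are pointed, connected and $p$-complete, with fundamental group a finite
$p$-group, and Lie groups and their classifying spaces are tacitly
$p$-completed. A space is \emph{finite} if its homology is finite dimensional.

We regard $C^*(Y)$ as a commutative $k$-algebra spectrum and work in the
homotopy category of its modules. Lower indices are degrees, upper indices are
codegrees, and $H^i(M)=\pi_{-i}(M)$. Elements of graded objects are
homogeneous. Suspensions are omitted when composing graded maps.

\section{Modules over the cochains}
\label{sec:modules}

We begin with the definitions from \cite{BGS}. We then show how to take a
module apart and how to recognize that it is small.

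\subsection{The definitions.}
A module is \emph{small} if it lies in the thick subcategory generated by the
ring. A \emph{self-map of degree $n$} is a map $f:\Sigma^nM\lra M$, and its cone
is denoted $M/f$. We say that $M$ \emph{e-builds} $N$ if there are modules
$M=M_0,M_1,\ldots,M_c=N$ with $M_i=M_{i-1}/f_i$ for self-maps $f_i$ of non-zero
degree.

A space $B$ is \emph{g-regular} if $\Omega B$ is finite. A
\emph{normalization} of $X$ is a map $X\lra B$ with $B$ g-regular and with
finite homotopy fibre, and $X$ is \emph{normalizable} if it has one. The
normalization is \emph{polynomial} if $B$ is simply connected and $H^*(B)$ is a
polynomial ring. In that case we write $R=C^*(X)$ and $R^e=C^*(X\times_BX)$.
The diagonal makes $R$ an $R^e$-module, and $HH^*(X|B)=\Ext^*_{R^e}(R,R)$.

\begin{defn}
(i) $X$ is \emph{gci} if $H^*(X)$ is Noetherian and $\dim H_n(\Omega X)$ is
bounded by a polynomial in $n$.

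(ii) $X$ is \emph{eci} if, for some polynomial normalization, $R$ e-builds a
non-zero small $R^e$-module.

(iii) $X$ is \emph{hhci} if moreover the self-maps can be taken to be induced
by classes $f_1,\ldots,f_c\in HH^*(X|B)$ of non-zero degree, so that the small
module is $R/f_1\otimes_R\cdots\otimes_RR/f_c$.
\end{defn}

In (iii) the wording of \cite{BGS} is `positive codegree', but the classes
constructed there lift elements of positive degree in $H_*(\Omega X)$. Ours
will have degrees of the same sign as theirs.

\begin{remark}
\label{rem:LRC}
The standing assumption \cite[Section 4]{BGS} mentioned in the introduction is
that every g-regular space maps to some $BSU(n)$ with finite homotopy fibre. It
is a consequence of the classification of $p$-compact groups; see
\cite{CC,BCHV}. By composition, every normalizable space has a normalization
$X\lra BSU(n)$, and this is polynomial.
\end{remark}

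\subsection{Two classical theorems.}
Beyond the Serre spectral sequence and the homology of $SU(n)$ and
$\Omega SU(n)$, the proof that gci implies eci uses the following.

\begin{description}
\item[(EM)] \emph{The Eilenberg--Moore theorem} (\cite{Dwyer},
\cite[4.22]{DGI}). For spaces with cohomology of finite type, there is an
isomorphism of algebras $\Ext^*_{C^*(Y)}(k,k)\cong H_*(\Omega Y)$, and if $B$ is
simply connected then $C^*(X\times_BX)\simeq C^*(X)\otimes_{C^*(B)}C^*(X)$.
\item[(MM)] \emph{The Milnor--Moore freeness theorem} \cite[4.4]{MM}. A
connected graded Hopf algebra is free, as a left or right module, over any Hopf
subalgebra.
\end{description}

Until the end of Section~\ref{sec:selfmaps}, $Y$ is a space with Noetherian
cohomology, and
$$S=C^*(Y),\qquad E(M)=\Ext_S^*(M,k),\qquad \cE=E(k)\cong H_*(\Omega Y).$$
Thus $E_j(M)$ consists of the maps $\Sigma^jM\lra k$, and composition makes
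$E(M)$ a left $\cE$-module. The \emph{length} of $M$ is $\dim H^*(M)$. We say
that $H^*(M)$ is \emph{bounded below} if $H^i(M)=0$ for $i\ll 0$.

\subsection{The bottom cell.}
The next lemma is a form of the Postnikov constructions of
\cite[Section 3]{DGI}. It depends only on the facts that $H^0(S)=k$ and
$H^{<0}(S)=0$.

\begin{lemma}
\label{lem:bottom}
If $H^n(M)\neq0$ and $H^{<n}(M)=0$, there are maps
$\Sigma^{-n}S\lra M\lra\Sigma^{-n}k$ whose composite is the augmentation.
\end{lemma}

\begin{proof}
Let $L_0=S\otimes_kH^*(M)$ be the free module on a basis of $H^*(M)$. In
cohomology, the map $L_0\lra M$ is surjective, and it is bijective in codegrees
$\leq n$. Given $L_j\lra M$ with these properties, its kernel $V_j$ in
cohomology lies in codegrees $>n$. Let $L_{j+1}$ be the cone of
$S\otimes_kV_j\lra L_j$, and extend the map to $M$ over $L_{j+1}$. The two
properties persist, because $H^*(S\otimes_kV_j)$ is zero in codegrees $\leq n$
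and injects into $H^*(L_j)$ in codegree $n+1$. Each $V_j$ dies in $L_{j+1}$, so
$M$ is the telescope of the $L_j$.

Choose a summand $\Sigma^{-n}S$ of $L_0$. Projection followed by augmentation
gives a map $L_0\lra\Sigma^{-n}k$. Every map $S\otimes_kV_j\lra\Sigma^{-n}k$ is
zero, so our map extends over each $L_j$ in turn, and hence over $M$.
\end{proof}

\begin{cor}
\label{cor:cells}
\textup{(i)} If $M$ has finite length $\ell>0$, there is a triangle
$\Sigma^mk\lra M\lra M'$ in which $M'$ has length $\ell-1$.

\textup{(ii)} If $H^*(M)$ is bounded below and $E(M)$ is finite dimensional,
then $M$ is small.
\end{cor}

\begin{proof}
(i) We need a map $\Sigma^mk\lra M$ which is non-zero in cohomology. If $\ell=1$,
the map $M\lra\Sigma^{-n}k$ of the lemma is an equivalence. Otherwise the
cohomology of its fibre is a subspace of $H^*(M)$ of dimension $\ell-1$, and we
apply induction to the fibre.

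(ii) If $M\not\simeq0$, the lemma gives a map $\Sigma^{-n}S\lra M$ inducing a
surjection from $E(M)$ to the one dimensional space $E(\Sigma^{-n}S)$. Its cone
$M'$ has cohomology bounded below, and $\dim E(M')=\dim E(M)-1$. The result
follows by induction.
\end{proof}

\subsection{Cones of self-maps.}
The same observation governs the effect of a cone on $H^*$ and on $E$.

\begin{lemma}
\label{lem:cone}
Let $f$ be a self-map of $M$ of non-zero degree.

\textup{(i)} If $H^*(M)$ is non-zero and bounded below, so is $H^*(M/f)$.

\textup{(ii)} Let $T$ be $H^*$ or $E$, and suppose that $T(f)$ is multiplication
by a power of an element $z$ of $H^*(Y)$ or $\cE$ respectively. Then $z$ acts
nilpotently on $T(M/f)$, and so does every element which acts nilpotently on
$T(M)$.
\end{lemma}

\begin{proof}
For (i), $f$ is not an equivalence, since the cohomologies of its source and
target start in different codegrees. For (ii), the module $T(M/f)$ is an
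extension formed from shifts of the kernel and the cokernel of $T(f)$.
\end{proof}

\begin{cor}
\label{cor:koszul}
If $H^*(M)$ is non-zero and finitely generated over $H^*(Y)$, then $M$ e-builds
a non-zero module of finite length.
\end{cor}

\begin{proof}
Choose algebra generators $x_1,\ldots,x_r$ of $H^*(Y)$ of positive codegree.
Since $S$ is commutative, they act as self-maps of every module. The cohomology
of $M/x_1/\cdots/x_r$ is finitely generated over the Noetherian ring $H^*(Y)$.
By Lemma~\ref{lem:cone} it is non-zero and every $x_i$ acts nilpotently on it,
so it is finite dimensional.
\end{proof}

\section{Hopf algebras of polynomial growth}
\label{sec:hopf}

Call a graded algebra \emph{centrally finite} if it is a finitely generated
module over a subalgebra generated by finitely many central elements of
positive even degree. Such an algebra is Noetherian. This section is pure
algebra, and its object is the following result.

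\begin{prop}
\label{prop:hopf}
Let $A$ be a connected cocommutative graded Hopf algebra over $\Fp$. If $A$ is
finitely generated as an algebra and has polynomial growth, then it is
centrally finite.
\end{prop}

Fix $d\geq1$ so that $A$ is generated by $A_{\leq d}$.

\subsection{Gaps between primitives.}
The growth hypothesis enters only here.

\begin{lemma}
\label{lem:gaps}
There are arbitrarily large $m$ for which $A$ has no non-zero primitives in
degrees $m+1,\ldots,m+d$.
\end{lemma}

\begin{proof}
Otherwise there are a constant $b$ and non-zero primitives $x_1,x_2,\ldots$ with
$b+(i-1)d<|x_i|\leq b+id$. The products $x_{i_1}\cdots x_{i_r}$ with
$i_1<\cdots<i_r$ are linearly independent. Indeed, the iterated coproduct
$A\lra(A/k)^{\otimes r}$ kills those with fewer than $r$ factors, and takes those
with $r$ factors to the independent tensors
$$\sum_{\sigma\in\Sigma_r}\pm\, x_{i_{\sigma(1)}}\otimes\cdots\otimes
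x_{i_{\sigma(r)}}.$$
Hence $\dim A_{\leq s(b+sd)}\geq2^s$ for all $s$, contrary to polynomial growth.
\end{proof}

\subsection{The adjoint action.}
Write $\Delta a=\sum a'\otimes a''$ for the coproduct, $\chi$ for the antipode,
$\epsilon$ for the counit and $\pm$ for Koszul signs. The adjoint action
$a*y=\sum\pm a'y\chi(a'')$ makes $A$ into a left $A$-module, with
$a*1=\epsilon(a)$. It satisfies the standard identities
\begin{align}
ay&=\sum\pm(a'*y)\,a'',\label{eq:commute}\\
\Delta(a*y)&=\sum\pm(a'*y')\otimes(a''*y''),\label{eq:coproduct}
\end{align}
the second because $A$ is cocommutative.

\begin{lemma}
\label{lem:adjoint}
For every $n$ there is an $m$ with $A_{>m}*A_{\leq n}=0$.
\end{lemma}

\begin{proof}
For $n=0$ take $m=0$. Suppose that $m$ works for $n-1$, and let $y\in A_n$. If
$|a|>2m$, then in each term of \eqref{eq:coproduct} one of $a'$, $a''$ has degree
$>m$. Thus only the terms $y\otimes1$ and $1\otimes y$ of $\Delta y$ contribute,
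and $a*y$ is primitive.

By Lemma~\ref{lem:gaps} there is an $m'\geq2m$ such that there are no non-zero
primitives in degrees $n+m'+1,\ldots,n+m'+d$. Then $a*A_n=0$ whenever
$m'<|a|\leq m'+d$. Any word of degree $>m'$ in the generators has a terminal
segment with degree in this range, so $m'$ works for $n$.
\end{proof}

\subsection{A central subalgebra of finite index.}
The lemma shows that a highly connected Hopf subalgebra is central. In
characteristic $p$ we can find one of finite index.

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
The graded dual $A^\vee$ is a graded commutative Hopf algebra. Let $q>d$ be a
power of $p$. The Frobenius map $\phi\mapsto\phi^q$ of $A^\vee$ is linear,
respects the coproduct, and multiplies codegrees by $q$. Its transpose is
therefore an algebra endomorphism of $A$ which vanishes in degrees
$1,\ldots,d$, and hence in all positive degrees. In other words, $\phi^q=0$ for
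every $\phi$ of positive codegree.

Choose $m$ with $A_{>m}*A_{\leq d}=0$. Let $D\subseteq A^\vee$ be the Hopf
subalgebra generated by the elements of codegree $\leq m$. It is finite
dimensional by the previous paragraph. Let $N\subseteq A$ be the Hopf subalgebra
dual to $A^\vee/D^{>0}A^\vee$, so that $N_i=0$ for $0<i\leq m$. For $a\in N$ and
$y\in A_{\leq d}$, only the term $1\otimes a$ of $\Delta a$ contributes to
\eqref{eq:commute}, and so $ay=(-1)^{|a||y|}ya$. Thus $N$ lies in the graded
centre of $A$. By (MM), $A^\vee$ is free over $D$, so the Hilbert series satisfy
$h_A=h_Dh_N$. By (MM) again $A$ is free over $N$, and its rank must then be
$\dim D<\infty$.

We finish with the usual Artin--Tate argument. Let $1=e_1,\ldots,e_r$ be a basis
of $A$ over $N$. Let $N'\subseteq N$ be generated by the finitely many
coefficients needed to express the generators of $A$ and the products $e_ie_j$
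in this basis. Then $\sum N'e_i$ is a subalgebra containing the generators, so
it is all of $A$. The squares of the generators of $N'$ of positive degree are
the required central elements.
\end{proof}

\section{The loop space homology is centrally finite}
\label{sec:loops}

To apply Proposition~\ref{prop:hopf} to a loop space we must show that its
homology is finitely generated. The reason is that there is a non-zero module
which is both small and of finite length.

\begin{thm}
\label{thm:centre}
If $Y$ is gci then $\cE=H_*(\Omega Y)$ is centrally finite.
\end{thm}

\begin{proof}
Let $A$ be the homology of the identity component of $\Omega Y$, a connected
cocommutative Hopf algebra of polynomial growth. The finite group
$\pi=\pi_1(Y)$ acts on $A$ by conjugation, and $\cE=\bigoplus_{g\in\pi}Ag$.

Let $A(n)$ be the Hopf subalgebra generated by $A_{\leq n}$. It is Noetherian by
Proposition~\ref{prop:hopf}, and $A$ is free over it by (MM). Any map between
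finitely generated free $A$-modules is induced from some $A(n)$, so by flatness
its kernel is finitely generated. Thus $A$ is coherent: the finitely presented
$A$-modules are closed under kernels, cokernels and extensions. Since
$E(k)=\cE$ is finitely presented over $A$, Corollary~\ref{cor:cells}(i) shows
that the same is true of $E(M)$ for every $M$ of finite length.

By Corollary~\ref{cor:koszul}, $S$ e-builds a non-zero module $K$ of finite
length. Now $E(K)$ is finite dimensional because $K$ is small, and it is
non-zero by Lemma~\ref{lem:bottom}. Being finitely presented, it has the form
$A\otimes_{A(n)}W$ for some $n$ and some $A(n)$-module $W\neq0$. It follows that
the free $A(n)$-module $A$ has finite rank. Hence $A$ is a finitely generated
algebra.

By Proposition~\ref{prop:hopf}, $A$ is finite over the subalgebra generated by
some central elements $u_1,\ldots,u_s$ of positive even degree. The non-leading
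coefficients of the polynomials $\prod_{g\in\pi}(t-gu_ig^{-1})$ have positive
even degree and commute with both $A$ and $\pi$, so they are central in $\cE$.
The $u_i$ are integral over the algebra generated by these coefficients, so
$\cE$ is finite over it.
\end{proof}

\section{Central elements give self-maps}
\label{sec:selfmaps}

We now realize central elements of $\cE$ on modules of finite length. Only the
axioms of a triangulated category are involved.

\subsection{Extending over one cell.}

\begin{lemma}
\label{lem:selfmap}
Let $z\in\cE$ be central of even degree, and let $M$ have finite length. There
are a power $q$ of $p$ and a self-map $f$ of $M$ of degree $q|z|$ such that
$$hf=z^qh\quad\mbox{for all }h\in E(M).$$
\end{lemma}

\begin{proof}
We use induction on the length, the case $M\simeq0$ being trivial. Take a triangle
$$\Sigma^mk\stackrel{i}{\lra}M\stackrel{j}{\lra}M'\stackrel{g}{\lra}\Sigma^{m+1}k$$
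as in Corollary~\ref{cor:cells}(i), and suppose that $q$ and $f'$ work for $M'$.
Since $g\in E(M')$, we have $gf'=z^qg$. We may therefore complete $z^q$ and $f'$
to a map of triangles; no signs arise, as the degree is even. This gives a
self-map $f$ of $M$ with $fi=iz^q$ and $jf=f'j$.

Consider the operator $\delta(h)=hf-z^qh$ on $E(M)$. Since $z$ is central,
$$\delta(h)\,i=(hi)z^q-z^q(hi)=0,$$
and so $\delta(h)=h'j$ for some $h'\in E(M')$. Hence
$$\delta^2(h)=(h'f'-z^qh')\,j=0.$$
Composition with $f$ on the right commutes with composition with $z^q$ on the
left, and the characteristic is $p$. Therefore
$hf^p-z^{pq}h=\delta^p(h)=0$, so that $pq$ and $f^p$ work for $M$.
\end{proof}

\subsection{Building a small module.}
\label{subsec:build}
Suppose that $Y$ is gci. By Theorem~\ref{thm:centre} we may choose central
elements $z_1,\ldots,z_c\in\cE$ of positive even degree, generating a subalgebra
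$Z$ over which $\cE$ is finite.

\begin{lemma}
\label{lem:small}
If $M$ has finite length and every $z_i$ acts nilpotently on $E(M)$, then $M$ is
small.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:cells}(i), $E(M)$ is finitely generated over the Noetherian
ring $Z$. It is therefore finite dimensional, and
Corollary~\ref{cor:cells}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
By Corollary~\ref{cor:koszul}, $M$ e-builds a non-zero module $M_0$ of finite
length. For $i=1,\ldots,c$, use Lemma~\ref{lem:selfmap} to choose a self-map $f_i$
of $M_{i-1}$ of positive degree inducing a power of $z_i$ on $E(M_{i-1})$. Put
$M_i=M_{i-1}/f_i$, which again has finite length. By Lemma~\ref{lem:cone}, $M_i$
is non-zero and $z_1,\ldots,z_i$ act nilpotently on $E(M_i)$. By
Lemma~\ref{lem:small}, $M_c$ is small.
\end{proof}

\section{The gci and eci conditions are equivalent}
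\label{sec:eci}

It remains to specialize to bimodules. The three propositions of this section,
with the fact that hhci implies eci, make up Theorem~\ref{thm:main}.

\subsection{Normalizable spaces.}

\begin{lemma}
\label{lem:square}
If $X$ is gci and $X\lra B=BSU(n)$ is any map, then $Y=X\times_BX$ is gci.
\end{lemma}

\begin{proof}
Put $G=SU(n)\simeq\Omega B$. There are fibrations
$$G\lra Y\lra X\times X\qquad\mbox{and}\qquad
\Omega G\lra\Omega Y\lra\Omega X\times\Omega X.$$
They are pulled back from fibrations over the simply connected spaces
$B\times B$ and $G\times G$, so their Serre spectral sequences have untwisted
coefficients. Since $G$ is simply connected, $Y$ is connected and
$\pi_1(Y)=\pi_1(X)\times\pi_1(X)$ is a finite $p$-group. As a homotopy pullback of
$p$-complete spaces, $Y$ then satisfies our conventions.

The cohomology spectral sequence of the first fibration has finitely many rows,
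each finitely generated over the Noetherian ring $H^*(X\times X)$. Hence $H^*(Y)$
is finite over this ring, and so is Noetherian. The homology spectral sequence
of the second starts from $H_*(\Omega X)^{\otimes2}\otimes H_*(\Omega G)$. This
has polynomial growth, since $H_*(\Omega G)$ is a polynomial ring on $n-1$
generators.
\end{proof}

\begin{prop}
Every normalizable gci space $X$ is eci.
\end{prop}

\begin{proof}
Choose a normalization $X\lra B=BSU(n)$ as in Remark~\ref{rem:LRC}. The space
$Y=X\times_BX$ is gci by Lemma~\ref{lem:square}. The diagonal $X\lra Y$ is split
by a projection, so $H^*(X)$ is a cyclic $H^*(Y)$-module. Apply
Theorem~\ref{thm:modules} to $M=C^*(X)$.
\end{proof}

\subsection{Finite spaces.}
If $X$ is finite then $R$ already has finite length, and all the self-maps can
be found on $R$ itself.

\begin{prop}
Every finite gci space $X$ is hhci.
\end{prop}

\begin{proof}
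Normalize by the map to the point $B=BSU(1)$, so that $Y=X\times X$ is gci and
$S=R^e$. Choose $z_1,\ldots,z_c$ as in Subsection~\ref{subsec:build}.
Lemma~\ref{lem:selfmap} gives self-maps $f_i$ of the $R^e$-module $R$, that is,
Hochschild classes, which have positive degree and induce powers of $z_i$ on
$E(R)$. The bimodule
$$P=R/f_1\otimes_R\cdots\otimes_RR/f_c$$
is e-built by $R$, so it is non-zero and of finite length.

Each factor is the cone of a self-map of the unit $R$, so for every $i$ the
bimodule $P$ lies in the thick subcategory generated by $R/f_i$. The modules $M$
for which $z_i$ acts nilpotently on $E(M)$ form a thick subcategory, which
contains $R/f_i$ by Lemma~\ref{lem:cone}. Hence every $z_i$ acts nilpotently on
$E(P)$, and $P$ is small by Lemma~\ref{lem:small}.
\end{proof}

\subsection{The converse.}
For completeness we include the easy direction, by the counting argument of
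\cite[Section 8]{BGS}.

\begin{prop}
Every eci space $X$ is gci.
\end{prop}

\begin{proof}
Let $X\lra B$ be the given polynomial normalization, and put $Q=C^*(B)$. The
cohomology of a g-regular space is Noetherian \cite{DW}, and $H^*(X)$ is finite
over $H^*(B)$ by the Serre spectral sequence. So $H^*(X)$ is Noetherian. In
particular it has finite type, and so does $H_*(\Omega X)$, because $\pi_1(X)$ is
a finite $p$-group.

By Corollary~\ref{cor:cells}(ii), $k$ is small over $Q$. Hence
$R^e\otimes_Rk\simeq R\otimes_Qk$ is small over $R$. Applying $-\otimes_Rk$ to the
given bimodules, we obtain $R$-modules $k=N_0,N_1,\ldots,N_c$ with $N_c$ small and
$N_i=N_{i-1}/f_i$, where $f_i$ has degree $\pm n_i$ with $n_i>0$. Taking $E$ over
$R$, each $E(N_i)$ has finite type and vanishes in sufficiently low degrees. For
either sign, the long exact sequence gives
$$\dim E_j(N_{i-1})\leq\dim E_{j-n_i}(N_{i-1})+\dim E_{j+a_i}(N_i)$$
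with $a_i$ independent of $j$. Thus polynomial growth passes from $E(N_i)$ to
$E(N_{i-1})$. Since $E(N_c)$ is finite dimensional, $E(N_0)=H_*(\Omega X)$ has
polynomial growth.
\end{proof}

\section{Two examples}

\begin{example}
Let $p=2$ and $Y=BA_4$. As recalled in \cite[Section 13]{BGS},
$$\cE=\Lambda(\alpha)\otimes k\langle\beta,\gamma\rangle/(\beta^2,\gamma^2),
\qquad|\alpha|=1,\quad|\beta|=|\gamma|=2.$$
The element $z=\beta\gamma+\gamma\beta$ is central, and $\cE$ is finite over $k[z]$.
By Section~\ref{sec:selfmaps}, every $C^*(BA_4)$-module of finite length has a
self-map whose degree is a power of $2$ and whose cone is small.
\end{example}

\begin{example}
Let $Y$ be the $p$-completion of the $3$-connected cover of $S^3$. Then
$H^*(Y)=k[x_{2p}]\otimes\Lambda(y_{2p+1})$, so $Y$ is gci by the Eilenberg--Moore
spectral sequence. By an observation of Castellana \cite[Section 4]{BGS} it is
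not normalizable, but Theorem~\ref{thm:modules} still applies to it.
\end{example}

\end{document}
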